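\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theoremintro}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand\A{{\mathbb A}}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Bcal{{\mathcal B}}
\newcommand\id{{\mathrm{id}}}
\newcommand\SL{{\mathrm{SL}}}
\newcommand\GL{{\mathrm{GL}}}
\newcommand\Aut{{\mathrm{Aut}}}

\title[Maximality properties of the triangular subgroup]{An elementary proof of the maximality properties of the triangular subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Furter and Poloni showed that the triangular automorphisms form a maximal solvable subgroup of $\Aut(\A^n_{\C})$ which, for $n=2$, is maximal as a closed subgroup but not as an abstract one. We give a short proof of these three facts. The first follows from the chain rule, with no topology and no theory of algebraic groups. The third follows from one comparison of degrees, with no amalgamated product and no case analysis.
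\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give a simpler proof of the following result on the group $\Bcal_n$ of triangular automorphisms of $\A^n_{\C}$, also called the Jonqui\`eres group.

\begin{theoremintro}[Furter and Poloni {\cite[Theorem 1]{FP}}]\label{main}\hfill
\begin{enumerate}
\item For all $n\geq2$, the group $\Bcal_n$ is a maximal solvable subgroup of $\Aut(\A^n_{\C})$.
\item The group $\Bcal_2$ is a maximal closed subgroup of $\Aut(\A^2_{\C})$.
\item There is a group $H$ with $\Bcal_2\subsetneq H\subsetneq\Aut(\A^2_{\C})$.
\end{enumerate}
\end{theoremintro}

Since $\Bcal_n$ is connected, (1) makes it a Borel subgroup. For plane automorphisms of Jacobian determinant $1$, this goes back to Berest, Eshmatov and Eshmatov \cite{BEE}. Much more is now known about Borel subgroups of automorphism groups, see \cite{CKRS,CDR}. For assertion (1), which also concerns solvable subgroups that are not connected, \cite{CKRS} refers to \cite{FP}, and we know of no other proof of Theorem~\ref{main}. Let us compare our argument with the original one.

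To prove (1), Furter and Poloni use the ind-group structure of $\Aut(\A^n_{\C})$ to show that a solvable group $H\supsetneq\Bcal_n$ has a solvable closure. They use translations to obtain an element with a non-triangular linear part, degenerate it to that linear part, and conclude with the theory of parabolic subgroups. We keep only the translations. The point is that the linear parts need not belong to $H$: they form a \emph{quotient} of the stabilizer of the origin in $H$, and this is enough to transfer solvability. Two families of transvections then finish the proof. The degeneration is needed only for (2), where our argument is essentially that of \cite[Propositions 3.3 and 3.5]{FP}.

The proof of (3) in \cite[Proposition 4.4]{FP} rests on the amalgamated product structure of $\Aut(\A^2_{\C})$. It adjoins an involution $f$ to $\Bcal_2$ and finds a reduced expression for each element of $\langle\Bcal_2,f\rangle$, by treating four cases attached to a chain of subgroups of $\Bcal_2$. We take an involution from the same family, built on a polynomial that is weakly general in the sense of Furter and Lamy \cite{FL}. But we compute no reduced expression. Instead, we exhibit a set $X$ which is disjoint from all its nontrivial $\Bcal_2$-translates, and whose complement is sent into $X$ by $f$. This is the classical ping-pong method \cite[II.B]{dlH}. The growth of degrees under H\'enon maps, which underlies it here, is also classical \cite{FM}. In a related spirit, Edo and Lewis \cite{EL} used sets of polynomials defined by degree conditions, and involutions of the same shape, to show that the affine group is not maximal in the tame group in dimension three.

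Section~\ref{sec:prelim} contains the definitions. Assertions (1) and (2) are proved in Section~\ref{sec:max}, and assertion (3) in Section~\ref{sec:nonmax}. Beyond elementary algebra, the only result we use is Jung's theorem \cite{Jung}: \emph{the group $\Aut(\A^2_{\C})$ is generated by $\GL_2(\C)$ and $\Bcal_2$.} It enters in the last line of the proof of (2), and nowhere else.

\section{Preliminaries: triangular automorphisms}\label{sec:prelim}

We write an automorphism of $\A^n_{\C}$ as a tuple $f=(f_1,\ldots,f_n)$ of polynomials in $x=(x_1,\ldots,x_n)$. Its Jacobian matrix at a point $c$ is $Df(c)=\big(\frac{\partial f_i}{\partial x_j}(c)\big)_{i,j}$. The group $\Bcal_n$ consists of the maps $f$ with
\[ f_i=a_ix_i+p_i,\qquad a_i\in\C^*,\quad p_i\in\C[x_{i+1},\ldots,x_n]\qquad(1\leq i\leq n). \]

The automorphisms of degree at most $d$ lie in a finite-dimensional vector space of tuples of polynomials, from which they inherit a Zariski topology. A subset of $\Aut(\A^n_{\C})$ is \emph{closed} if its intersection with each of these sets is closed in that set. For instance $\Bcal_n$ is closed, by the first part of the next lemma.

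\begin{lemma}\label{lem:basic}\hfill
\begin{enumerate}
\item An automorphism $f$ lies in $\Bcal_n$ if and only if all the matrices $Df(c)$ are upper triangular.
\item The group $\Bcal_n$ is solvable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). If all the $Df(c)$ are upper triangular, then $f_i\in\C[x_i,\ldots,x_n]$ for each $i$. The Jacobian determinant $\prod_i\partial f_i/\partial x_i$ is a nonzero constant, hence so is each factor, and $f\in\Bcal_n$. The converse is clear.

(2). Forgetting the first component gives a homomorphism $\Bcal_n\to\Bcal_{n-1}$, where $\Bcal_0$ is trivial. Its kernel is an extension of $\C^*$ by the additive group $\C[x_2,\ldots,x_n]$. We conclude by induction.
\end{proof}

\section{Maximality among solvable subgroups and among closed subgroups}\label{sec:max}

Let $T_n\subseteq\GL_n(\C)$ be the group of upper triangular matrices. We begin with a direct proof of a standard fact.

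\begin{lemma}\label{lem:linear}
Let $L$ be a group with $T_n\subsetneq L\subseteq\GL_n(\C)$. Then $L$ is not solvable. If $n=2$, then $L=\GL_2(\C)$.
\end{lemma}

\begin{proof}
Take $M\in L\setminus T_n$. For some $k$, the span $V$ of the first $k$ basis vectors differs from $W=M(V)$. As $\dim V=\dim W$, we can pick $v\in V\setminus W$ and $w\in W\setminus V$, and then linear forms $\lambda,\mu$ with
\[ \lambda|_V=0,\quad\lambda(w)=1,\qquad\mu|_W=0,\quad\mu(v)=1. \]
For $t\in\C$, the transvection $x\mapsto x+t\lambda(x)v$ lies in $T_n$. Likewise $x\mapsto x+t\mu(x)w$ lies in $MT_nM^{-1}$. These elements of $L$ preserve the plane with basis $(v,w)$, on which they act by
\[ \begin{pmatrix}1&t\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\t&1\end{pmatrix}. \]
The group they generate therefore maps onto $\SL_2(\C)$, which is not solvable. If $n=2$, the plane is the whole space, so $L$ contains $\SL_2(\C)\,T_2=\GL_2(\C)$.
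\end{proof}

For a subgroup $H$ of $\Aut(\A^n_{\C})$, put
\[ H_0=\{g\in H\mid g(0)=0\}\qquad\text{and}\qquad L(H)=\{Dg(0)\mid g\in H_0\}. \]
By the chain rule, $g\mapsto Dg(0)$ is a homomorphism on $H_0$. So $L(H)$ is a subgroup of $\GL_n(\C)$ and a quotient of $H_0$.

\begin{lemma}\label{lem:isotropy}
If $H\supsetneq\Bcal_n$, then $L(H)\supsetneq T_n$.
\end{lemma}

\begin{proof}
Clearly $T_n\subseteq L(H)$. Take $f\in H\setminus\Bcal_n$ and, by Lemma~\ref{lem:basic}, a point $c$ with $Df(c)\notin T_n$. Since $H$ contains the translations, the map $x\mapsto f(x+c)-f(c)$ lies in $H_0$. Its Jacobian matrix at the origin is $Df(c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
The group $\Bcal_n$ is solvable. If $H\supsetneq\Bcal_n$, then $L(H)$ is not solvable by Lemmas~\ref{lem:linear} and~\ref{lem:isotropy}. Hence neither $H_0$ nor $H$ is solvable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
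Let $H\supsetneq\Bcal_2$ be a closed subgroup and let $g\in H_0$. Write $g=g^{(1)}+\cdots+g^{(d)}$ with $g^{(i)}$ homogeneous of degree $i$. The maps
\[ g^{(1)}+tg^{(2)}+\cdots+t^{d-1}g^{(d)},\qquad t\in\C, \]
form a polynomial family of automorphisms of degree at most $d$. For $t\neq0$ they are equal to $x\mapsto t^{-1}g(tx)$, which lies in $H$. As $H$ is closed, it contains $g^{(1)}=Dg(0)$ as well. Thus $H$ contains $L(H)$, which is $\GL_2(\C)$ by Lemmas~\ref{lem:linear} and~\ref{lem:isotropy}. Jung's theorem now gives $H=\Aut(\A^2_{\C})$.
\end{proof}

\begin{remark}
The proof of (1) works over any field of characteristic zero, and the only elements of $\Bcal_n$ it uses are translations and unipotent upper triangular matrices. It thus shows that every solvable group of automorphisms containing these elements is contained in $\Bcal_n$.
\end{remark}

\section{Non-maximality among abstract subgroups in dimension 2}\label{sec:nonmax}

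We now use coordinates $(x,y)$ and write $G=\Aut(\A^2_{\C})$ and $B=\Bcal_2$. Set
\[ p(y)=y^5+y^3+y^2,\qquad h=(y,\,p(y)-x),\qquad\sigma=(y,x),\qquad f=h^2\circ\sigma\circ h^{-2}. \]
Note that $f$ is an involution. The following statement contains Theorem~\ref{main}(3).

\begin{proposition}\label{prop:nonmax}
We have $f\notin B$ and $\sigma\notin\langle B,f\rangle$.
\end{proposition}

We let $G$ act on itself by composition on the left, and consider the set
\[ P=\{(u,v)\in G\mid\deg u\leq\deg v\}. \]
The components of an automorphism are nonconstant. So, for $(u,v)\in P$,
\begin{equation}\tag{$\ast$}\label{eq:growth}
h\circ(u,v)=(v,\,p(v)-u)\qquad\text{and}\qquad\deg(p(v)-u)=5\deg v.
\end{equation}
In particular $h\circ P\subseteq P$.

\begin{lemma}\label{lem:rigid}
If $b\in B$ sends some element of $h\circ P$ into $h\circ P$, then $b=(x,y+\gamma)$ for some $\gamma\in\C$.
\end{lemma}

\begin{proof}
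Let $b=(\alpha x+q(y),\beta y+\gamma)$ send $(v,w)=h\circ(u,v)$ to $(v',w')=h\circ(u',v')$, where $(u,v)$ and $(u',v')$ lie in $P$. Since $w'=\beta w+\gamma$, we get from \eqref{eq:growth} that $\deg v'=\deg v<\deg w$. As $q(w)=v'-\alpha v$, the polynomial $q$ must be a constant $\delta$. The equality $w'=\beta w+\gamma$ now reads
\[ p(\alpha v+\delta)-\beta p(v)=u'-\beta u+\gamma. \]
The right-hand side has degree at most $\deg v$, so $p(\alpha y+\delta)-\beta p(y)$ has degree at most $1$. Its coefficient of $y^4$ is $5\alpha^4\delta$, whence $\delta=0$. Its coefficients of $y^3$ and $y^2$ then give $\alpha^3=\beta=\alpha^2$, whence $\alpha=\beta=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nonmax}]
Put $X=h^2\circ P\subseteq h\circ P$. We claim that the following hold for all $g\in G$.
\begin{enumerate}
\item[(a)] If $g\notin X$, then $f\circ g\in X$.
\item[(b)] If $g\in X$ and $b\in B\setminus\{\id\}$, then $b\circ g\notin X$.
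\end{enumerate}
In (a), we have $g=h^2\circ(u,v)$ with $\deg u>\deg v$, so $f\circ g=h^2\circ(v,u)\in X$. For (b), suppose that $b\in B$ sends an element of $X$ into $X$. By Lemma~\ref{lem:rigid}, $b=(x,y+\gamma)$. Then $h^{-1}\circ b\circ h=(x-\gamma,y)$ belongs to $B$ and sends an element of $h\circ P$ into $h\circ P$. The same lemma gives $\gamma=0$, which proves (b).

By \eqref{eq:growth}, the second component of any element of $X$ has degree at least $25$. Hence $B\cap X=\emptyset$. By (a) we get $f=f\circ\id\in X$, so $f\notin B$.

Since $f^2=\id$, every element of $\langle B,f\rangle\setminus B$ has the form
\[ b_k\circ f\circ b_{k-1}\circ\cdots\circ b_1\circ f\circ b_0, \]
with $k\geq1$, all $b_i$ in $B$, and $b_i\neq\id$ for $0<i<k$. Starting from $b_0\notin X$ and applying (a) and (b) alternately, we see that such a product lies in $b_k\circ X$. Composing with $b_k$ on the left preserves the degree of the second component, which is therefore at least $25$. So the product is not $\sigma$. As $\sigma\notin B$, the proposition follows.
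\end{proof}

\begin{remark}
None of the products above is the identity, so $\langle B,f\rangle$ is the free product $B*\Z/2\Z$. The argument is valid over any field, provided that in characteristic $5$ one takes $p=y^6+y^3+y^2$ and looks at the coefficient of $y^5$ instead of that of $y^4$.
\end{remark}

\end{document}
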